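\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\rad}{\mathrm{rad}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Critical fluctuations at a Hopf bifurcation]{Critical fluctuations at a Hopf bifurcation:\\ amplitude, phase and optimal rates, uniformly in time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Mean-field interaction, Hopf bifurcation, averaging, Kuramoto model}
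\subjclass[2020]{60K35, 60F17, 82C44}

\begin{abstract}
We show that the critical fluctuations of the Curie-Weiss model with dissipation, seen in a rotating frame, converge to the stochastic Stuart-Landau equation. The system may start at equilibrium or at macroscopic distance from it. The error bounds are uniform in time and of optimal order. They follow from a theorem on finite-dimensional order parameters at a nondegenerate supercritical Hopf bifurcation. We also determine the critical fluctuations of the disordered Kuramoto model at its Hopf bifurcation.
\end{abstract}
\maketitle

\section{Introduction}

At a critical point, the order parameter of a mean-field system of $N$ particles relaxes slowly and its fluctuations are no longer Gaussian. Their limit depends on how the macroscopic equation bifurcates. For a pitchfork bifurcation the answer goes back to \cite{D,CE}: fluctuations have size $N^{-1/4}$, evolve over times of order $N^{1/2}$, and converge to a diffusion with cubic drift. Quenched disorder was added in \cite{CD}, and general one-dimensional bifurcations are studied in \cite{F}.

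Dai Pra and Tovazzi \cite{DT} treated two spin systems with a Hopf bifurcation: the Curie-Weiss model with dissipation of \cite{DFR}, and a model with two populations. They proved that the squared amplitude of the oscillations converges on bounded time intervals, provided its initial value tends to a point of $(0,\infty)$. A start at equilibrium and a macroscopic start were both left open. Collet and Kraaij \cite{CK} then obtained moderate deviations. The most general limit theorem known to us is due to Aleandri and Dai Pra \cite{AD}. It covers small-noise diffusions in any dimension, again with rescaled initial data that have a finite nonzero limit. The limit theorems of \cite{DT,AD} concern the amplitude alone, on bounded time intervals, and give no rate.

In this paper we describe amplitude and phase together, throughout the critical window, and we remove both restrictions on the initial amplitude. For the model with dissipation the approximation holds for all times, so it also identifies the stationary fluctuations. The error is of order $N^{-1/4}$ in Wasserstein distance, $N^{-1/2}$ for smooth observables, and $N^{-1/2}\log N$ for the amplitude after a macroscopic start. All three orders are attained. The upper bounds come from a general theorem that allows jumps, quadratic nonlinearities and any finite number of stable directions. Finally, we prove a limit theorem for the disordered Kuramoto model at its Hopf point, a regime noted in \cite{DT} as undescribed. We do not treat degenerate or subcritical bifurcations, and for the Kuramoto model we give no rate.

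Several of our tools are known. Averaging of noise in a rotating frame is used in \cite{BG,HK}, and \cite{HK} deduces qualitative uniform-in-time convergence from mixing of the limit. Normal forms are applied to the present problem in \cite{AD}. Estimating weak errors through the backward equation is the method of \cite{TT}. The deterministic amplitude equations of the Kuramoto model are studied in \cite{Cr,BPS}, and \cite{MBG} gives a physical theory of finite-size fluctuations for coupled oscillators.

Section 2 presents the models and the results. The general theorem is proved in Section 3 and applied to the spin systems in Section 4. Section 5 deals with the Kuramoto model.

\section{Models and main results}

\subsection{The limit process}
Let $W=(B_1+iB_2)/\sqrt2$, with $B_1,B_2$ independent standard Brownian motions. For $\mu,\gamma\in\CC$ with $\re\gamma>0$, and $\Sigma>0$, the stochastic Stuart-Landau equation is
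\begin{equation}\label{SL}
dZ=(\mu-\gamma|Z|^2)Z\,dt+\Sigma\,dW .
\end{equation}
Its invariant law $\pi$ has density proportional to $\exp\{(2\re\mu\,|w|^2-\re\gamma\,|w|^4)/\Sigma^2\}$. The squared amplitude $\kappa=|Z|^2$ solves
\begin{equation}\label{kappa}
d\kappa=(\Sigma^2+2\re\mu\,\kappa-2\re\gamma\,\kappa^2)\,dt+\Sigma\sqrt{2\kappa}\,dB .
\end{equation}
The variable $y=1/(1+\kappa)\in[0,1]$ has diffusion coefficient $\Sigma\sqrt{2y^3(1-y)}$ and a polynomial drift that points strictly inwards at both endpoints. By the Yamada-Watanabe theorem, \eqref{kappa} thus defines a Feller diffusion on $[0,\infty]$, which may start at $\infty$.

We use three classes of real test functions on $\CC$:
\begin{itemize}
\item $\cF_1$, the $1$-Lipschitz functions;
\item $\cF_5$, the $C^5$ functions with $|\nabla^jf|\le1$ for $1\le j\le5$;
\item $\cF_\rad$, the radial $C^5$ functions with $|\nabla^jf(w)|\le(1+|w|)^{-3}$ for $1\le j\le 5$.
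\end{itemize}
The corresponding distances $\sup_f|Ef(U)-Ef(V)|$ between laws are denoted by $d_1$, $d_5$ and $d_\rad$. They are rotation invariant, and $d_1$ is the Wasserstein distance. Every smooth function of $y=1/(1+|w|^2)\in[0,1]$ is a multiple of an element of $\cF_\rad$. Hence $d_\rad$ controls weak convergence of the amplitude in $[0,\infty]$. Convergence of processes always means weak convergence in the Skorohod topology.

\subsection{The Curie-Weiss model with dissipation}
\subsubsection{Description of the model}
There are $N$ spins $\sigma_j=\pm1$, with magnetization $m_N=N^{-1}\sum_j\sigma_j$. Spin $j$ flips at rate $1-\tanh(\sigma_j\lambda_N)$, where
\[
d\lambda_N=-\alpha\lambda_N\,dt+\beta\,dm_N,\qquad\alpha,\beta>0 .
\]
Put $\beta_c=1+\alpha/2$, $\omega=\sqrt{2\alpha}$ and $X_N=\lambda_N+i\sqrt{2/\alpha}\,(\beta m_N-\lambda_N)$.

\subsubsection{Limiting dynamics}
The process $X_N$ is Markov, with drift
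\begin{equation}\label{bCW}
b(x)=i\omega x+2(\beta-\beta_c)\lambda-2\beta(\lambda-\tanh\lambda),\qquad\lambda=\re x .
\end{equation}
The macroscopic equation $\dot x=b(x)$ has a Hopf bifurcation at $\beta=\beta_c$.

\subsubsection{Dynamics of critical fluctuations}
Fix $h\in\RR$ and $L>0$. Let $\beta=\beta_c+hN^{-1/2}$ and $|\lambda_N(0)|\le L$; the initial spins are arbitrary. Define
\[
Z_N(t)=N^{1/4}e^{-i\omega\sqrt N t}X_N(\sqrt N t).
\]

\begin{theorem}\label{main}
Let $(\mu,\gamma,\Sigma)=(h,\beta_c/4,2\beta_c)$. There are $C,c>0$, depending only on $\alpha,h,L$, such that the following holds, the estimates being valid for $N\ge C$.
\begin{enumerate}
\item[(a)] If $Z_N(0)\to Z(0)$ in law in $\CC$, then $Z_N$ converges to the solution of \eqref{SL}. If $|Z_N(0)|^2\to\kappa(0)$ in law in $[0,\infty]$, then $|Z_N|^2$ converges to the solution of \eqref{kappa}.
\item[(b)] For every deterministic initial condition, with $Z(0)=Z_N(0)=w$, and every $t\ge0$,
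\begin{align*}
d_1(Z_N(t),Z(t))&\le C(1+|w|)^{20}N^{-1/4},\\
d_5(Z_N(t),Z(t))&\le C(1+|w|)^{20}N^{-1/2},\\
d_\rad(Z_N(t),Z(t))&\le C\log(2+|w|)\,N^{-1/2}.
\end{align*}
\item[(c)] For every initial law and every $t\ge1$,
\[
d_1(Z_N(t),\pi)\le C(e^{-ct}+N^{-1/4}),\qquad d_5(Z_N(t),\pi)\le C(e^{-ct}+N^{-1/2}).
\]
Under any stationary law, these bounds hold for $Z_N(0)$ without the term $e^{-ct}$.
\end{enumerate}
\end{theorem}

\begin{remark}
The main theorem of \cite{DT} is contained in the second assertion of (a), with $h=0$ and $0<\kappa(0)<\infty$. Since $|w|=O(N^{1/4})$, the last bound in (b) is $O(N^{-1/2}\log N)$ uniformly over times and initial conditions.
\end{remark}

The next theorem shows that the rates are optimal. It also identifies the phase after a macroscopic start.

\begin{theorem}\label{sharp}
Let $h=0$. Except in (b), take deterministic initial conditions and $Z(0)=Z_N(0)$. Each lower bound below holds for some $c>0$ and all large $N$.
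\begin{enumerate}
\item[(a)] If $X_N(0)=O(1/N)$, then $\sup_td_1(Z_N(t),Z(t))\ge cN^{-1/4}$.
\item[(b)] Under a stationary law, $d_5(Z_N(0),\pi)\ge cN^{-1/2}$.
\item[(c)] If $X_N(0)\to x\ne0$, then $\sup_td_\rad(Z_N(t),Z(t))\ge cN^{-1/2}\log N$.
\item[(d)] If $X_N(0)\to x\ne0$, then $Z_N$ converges to $e^{i\vartheta(x)}Z^\infty$ on $[t_0,\infty)$ for every $t_0>0$. Here $Z^\infty$ is the limit of the solutions of \eqref{SL} started at $R\to+\infty$, and $\vartheta(x)=\lim_{t\to\infty}(\arg x(t)-\omega t)$ along the macroscopic solution started at $x$.
\end{enumerate}
\end{theorem}

\subsection{General order parameters}
Let $X_N$ be a c\`adl\`ag Markov process on a subset of $\RR^d$ such that, from every starting point,
\begin{equation}\label{semi}
dX_N=b(X_N,\delta_N)\,dt+dM_N,\qquad d\langle M_N\rangle=N^{-1}a(X_N,\delta_N)\,dt .
\end{equation}
Here $M_N$ is a local martingale whose jumps are uniformly $O(1/N)$. The functions $a,b$ are smooth in $x\in\RR^d$ and in a finite-dimensional parameter $\delta$ near $0$, and $\delta_N=hN^{-1/2}+O(N^{-1})$. This includes density-dependent Markov chains with bounded jumps and small-noise diffusions.

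\medskip\noindent
\textbf{(H1)} $b(0,\delta)=0$. The matrix $A=D_xb(0,0)$ has simple eigenvalues $\pm i\omega$ with $\omega>0$, and its other eigenvalues have negative real part.
\medskip

Let $z:\RR^d\to\CC$ be a nonzero linear form with $z(Ax)=i\omega z(x)$. Let $\Lambda(\delta)$ be the eigenvalue of $D_xb(0,\delta)$ near $i\omega$, and put $\mu=\nabla\Lambda(0)\cdot h$ and $\Sigma^2=z\,a(0,0)z^*$. The cubic coefficient of the Hopf normal form is the unique $\gamma\in\CC$ for which some polynomial $w=z+O(|x|^2)$ satisfies
\[
b(\cdot,0)\cdot\nabla w=(i\omega-\gamma|w|^2)w+O(|x|^4).
\]
If $d=2$ and $b(\cdot,0)$ has no quadratic terms, $-\gamma$ is the coefficient of $z^2\bar z$ in $z(b(\cdot,0))$.

\medskip\noindent
\textbf{(H2)} $\re\gamma>0$ and $\Sigma>0$.
\medskip

The origin is then asymptotically stable for $b(\cdot,0)$. Let $\mathcal U$ be its basin of attraction.

\begin{theorem}\label{general}
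Assume (H1) and (H2), and let $X_N(0)$ lie in a compact set $K\subset\mathcal U$. There are uniformly bounded functions $\zeta_N(x)=z(x)+O(N^{-1/2}|x|+|x|^2)$ such that
\[
Z_N(t)=N^{1/4}e^{-i\omega\sqrt Nt}\zeta_N(X_N(\sqrt Nt))
\]
satisfies statement (a) of Theorem \ref{main}, and statement (b) for $t\le e^{cN}$. The constants depend on the model and on $K$. If the state spaces are contained in $K$, then (b) holds for all $t$, and (c) holds.

One may replace $\zeta_N$ by $z$ in (a) when $N^{1/4}X_N(0)$ is tight. One may do so in all statements when $d=2$, $b(\cdot,0)$ has no quadratic terms and the state spaces are uniformly bounded.
\end{theorem}

\subsection{The two-population Curie-Weiss model}
Split the spins into groups $I_1,I_2$ with $|I_k|/N=p_k+O(1/N)$ and $p_k>0$. Let $m_k=N^{-1}\sum_{j\in I_k}\sigma_j$. A spin $j\in I_k$ flips at rate $e^{-\sigma_jR_k}$, where $R_k=J_{k1}m_1+J_{k2}m_2$. The Hopf conditions are
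\[
\chi:=p_1J_{11}-1=1-p_2J_{22},\qquad\Omega^2:=-\chi^2-p_1p_2J_{12}J_{21}>0,\quad\Omega>0 .
\]
Put $q_1=\chi+i\Omega$ and $q_2=p_2J_{21}$, and define $z$ by $m_k=\re(q_kz)$.

\begin{corollary}\label{two}
Let $\omega=2\Omega$, $\mu=0$, $\Sigma^2=4\Omega^{-2}(p_1+p_2|q_1|^2/q_2^2)$ and
\[
\gamma=\frac{2+i\Omega(1-\Omega^2)}8\Big[\Big(1-\frac{i\chi}\Omega\Big)\frac{|q_1|^2}{p_1^2}+\Big(1+\frac{i\chi}\Omega\Big)\frac{q_2^2}{p_2^2}\Big].
\]
If $\re\gamma>0$, then Theorem \ref{general} applies to $(m_1,m_2)$ with $\zeta_N=z$.
\end{corollary}

\begin{remark}
In the notation of the 2017 preprint of \cite{DT}, $\Sigma^2=4Z_1$. The quantity $-8\re\gamma$ agrees with the constant $Z_2$ printed there once the last summand of $Z_2$ is doubled.
\end{remark}

\subsection{The disordered Kuramoto model}
Given signs $\eta_j=\pm1$, consider the rotators
\[
d\theta_j=\nu\eta_j\,dt+\frac2N\sum_{k=1}^N\sin(\theta_k-\theta_j)\,dt+dB_j,\qquad\nu>\tfrac12 .
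\]
For such $\nu$ the coupling $2$ is critical, with frequency $\omega=\sqrt{\nu^2-1/4}$. Let $A_k^\pm$ be the average of $e^{ik\theta_j}$ over the $N_\pm$ rotators with $\eta_j=\pm1$. Set $\omega_1=\omega$, $\omega_2=-\omega$ and $v_j^\pm=(\frac12+i(\omega_j\mp\nu))^{-1}$. Define $z_1,z_2$ and their rescalings by
\[
A_1^\pm=z_1v_1^\pm+z_2v_2^\pm,\qquad Z_{N,j}(t)=N^{1/4}e^{-i\omega_j\sqrt Nt}z_j(\sqrt Nt).
\]

\begin{theorem}\label{kur}
Let the signs be deterministic, with $N^{-1/2}\sum_j\eta_j\to\eta\in\RR$. Suppose that $(Z_{N,1},Z_{N,2})(0)$ converges in law and that $A_2^\pm(0)\to0$ in probability. Then $(Z_{N,1},Z_{N,2})$ converges to the solution of
\begin{align*}
dZ_1&=\Big(\frac{\nu\eta}{2\omega}-\gamma_1|Z_1|^2-\gamma_2|Z_2|^2\Big)Z_1\,dt+\frac\nu{\sqrt2\,\omega}\,dW_1,\\
dZ_2&=\Big(-\frac{\nu\eta}{2\omega}-\bar\gamma_1|Z_2|^2-\bar\gamma_2|Z_1|^2\Big)Z_2\,dt+\frac\nu{\sqrt2\,\omega}\,dW_2,
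\end{align*}
where $W_1,W_2$ are independent copies of $W$ and
\[
\gamma_1=\frac{4+i(8\omega+\omega^{-1})}{5+8i\omega},\qquad\gamma_2=\frac{2\omega+i(1+4\nu^2)}{4\omega(1+\nu^2)} .
\]
\end{theorem}

Suppose instead that the signs are symmetric random variables, the initial angles are uniform, and all are independent. Conditioning on the signs gives the same limit, started at $0$, with $\eta$ a standard Gaussian independent of $W_1,W_2$.

\section{Proof of Theorem \ref{general}}

We first choose coordinates in which the drift is in normal form on a large compact set. In the rotating frame, the generator then differs from that of \eqref{SL} by terms of order $N^{-1/2}$ and by rapidly oscillating terms. We test against a solution of the backward equation and remove the oscillating terms by an integration by parts in time. The derivatives of this solution decay in time, which makes the error uniform in $t$. For radial data they also decay in space, which allows macroscopic initial conditions.

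Throughout, $\e=N^{-1/4}$, $N$ is large, and $C,c$ are positive constants that may change from line to line. We write $\cA$ and $P_t$ for the generator and the semigroup of \eqref{SL}.

\subsection{Preliminary computations}
\subsubsection{Localization}
Let $\phi_t$ be the flow of $b=b(\cdot,\delta_N)$. We may assume that $K$ contains a ball $B$ centred at $0$. At $\delta=0$, compact subsets of $\mathcal U$ are attracted uniformly. So there are $T>0$ and a compact $K'\subset\mathcal U$ such that $\phi_T(K)\subset\frac12B$ and the sets $\phi_t(K)$, $t\le T$, stay at a fixed positive distance from the complement of $K'$.

Let $\tau$ be the exit time of $X_N$ from $K'$. By Gronwall's lemma, $\tau>T$ and $X_N(T)\in B$, unless $|M_N|$ exceeds a fixed constant by time $T\wedge\tau$. The stopped martingale has jumps and bracket $O(1/N)$. By Bernstein's inequality for martingales, this exception has probability at most $Ce^{-c_0N}$. Iterating,
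\begin{equation}\label{exit}
P(\tau\le t)\le C(1+t)e^{-c_0N}.
\end{equation}
Call a rescaled time $t$ \emph{admissible} if $t\le e^{c_0N/2}$. If the state spaces lie in $K$, then $\tau=\infty$ and we call every $t$ admissible.

From now on we switch off the noise at $\tau$, so that $X_N$ follows $\phi$ afterwards. Since $\zeta_N$ will be bounded, \eqref{exit} shows that this changes the distances in (b) at admissible times by $O(e^{-cN})$. The deterministic part of the argument above, applied to a neighbourhood of $K'$, shows that the modified process stays in a fixed compact set $D\subset\mathcal U$.

\subsubsection{Change of variables}
\begin{lemma}\label{chart}
There is a diffeomorphism $(\zeta,s)$ from a fixed neighbourhood of $D$ into $\CC\times\RR^{d-2}$, fixing $0$ and bounded in $C^3$ together with its inverse uniformly in $N$, such that on $D$
\begin{gather}
b\cdot\nabla\zeta=(i\omega+\e^2\mu-\gamma|\zeta|^2)\zeta+O(\e^4|\zeta|+\e^2|\zeta|^3+|\zeta|^5),\label{nf}\\
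b\cdot\nabla|\zeta|^2\le C\e^2|\zeta|^2-c|\zeta|^4,\qquad b\cdot\nabla|s|^2\le-c|s|^2 .\label{lyap}
\end{gather}
Moreover $\zeta=z+O(\e^2|x|+|x|^2)$. If $b(\cdot,0)$ has no quadratic terms, then $\zeta=z+O(\e^2|x|+|x|^3)$.
\end{lemma}

\begin{proof}
We use the reduction theorem \cite[Section 5.1]{SSTC}, which straightens the centre manifold and its stable foliation, for the system extended by $\dot\delta=0$. It gives local coordinates $(w,s_0)$ near the origin, of any prescribed finite smoothness in $(x,\delta)$, in which
\[
\dot w=G(w,\delta),\qquad\dot s_0=\big(A_s+O(|w|+|s_0|+|\delta|)\big)s_0 .
\]
Here $w$ is two-dimensional and $A_s$ is the stable block of $A$. After a linear change of $s_0$, the symmetric part of $A_s$ is negative definite.

Among the monomials in $w,\bar w$ of degree two to four, only $|w|^2w$ is resonant. The Poincar\'e normal form transformation therefore lets us assume
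\[
G=(\Lambda(\delta)-\gamma|w|^2)w+O(|\delta||w|^3+|w|^5),\qquad w=z+O(|\delta||x|+|x|^2).
\]
Thus $(w,s_0)$ satisfies \eqref{nf} and \eqref{lyap} in a small fixed neighbourhood $V$ of $0$.

Choose $T'$ such that $\phi_{T'}$ maps a neighbourhood of $D$ into $V$ for all large $N$, and put
\[
\zeta=e^{-\Lambda(\delta_N)T'}\,w\circ\phi_{T'},\qquad s=s_0\circ\phi_{T'} .
\]
The flow preserves $b$, and the exponential factor has modulus $1+O(\e^2)$. So \eqref{nf} and \eqref{lyap} hold on $D$, and $\zeta$ has the same linear part as $w$.

If $b(\cdot,0)$ has no quadratic terms, the quadratic part $\zeta_2$ of $\zeta$ at $\delta=0$ solves $Ax\cdot\nabla\zeta_2=i\omega\zeta_2$. Since $i\omega$ is not a sum of two eigenvalues of $A$, we get $\zeta_2=0$.
\end{proof}

We take $\zeta_N=\zeta$ on $D$ and $\zeta_N=0$ elsewhere. We abbreviate
\[
Z_t=Z_N(t),\qquad e_t=e^{i\omega t/\e^2},\qquad S_t=\e^{-2}\big(|s(X_N(t/\e^2))|+\mathbf 1_{\{\tau\le t/\e^2\}}\big),
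\]
and keep the notation $Z(t)$ for the limit process. Note that $\e|Z_t|\le C$.

\subsubsection{Expansion of the generator}
For $g\in C^2(\CC)$, let $\cL_tg$ be the drift of $g(Z_t)$, so that $g(Z_t)-\int_0^t\cL_rg\,dr$ is a martingale. It exists because the compensator of the jump term in It\^o's formula is dominated by the bracket. Put
\[
\|g\|_{j,w}=\max_{1\le l\le j}\ \sup_{|w'-w|\le1}|\nabla^lg(w')| .
\]

\begin{lemma}\label{gen}
We have
\begin{equation}\label{crude}
|\cL_tg|\le C(1+|Z_t|)^3\|g\|_{2,Z_t}.
\end{equation}
There are differential operators $\cB_k$, involving only first and second derivatives, such that for $g\in C^3$
\begin{equation}\label{fine}
\Big|\cL_tg-\cA g(Z_t)-\sum_{0<|k|\le3}e_t^k\,\cB_kg(Z_t)\Big|\le C\e^2\Big[(1+|Z_t|)^5\|g\|_{3,Z_t}+S_t\|g\|_{2,Z_t}\Big].
\end{equation}
Their coefficients are affine in $(\e w,\e\bar w)$, with constants bounded uniformly in $N$.
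\end{lemma}

\begin{proof}
Before $\tau$, the process $\zeta(X_N)$ has drift $b\cdot\nabla\zeta+\frac12\e^4a:\nabla^2\zeta+O(\e^8)$. Its bracket densities are $\e^4\nabla\zeta\cdot a\nabla\bar\zeta+O(\e^8)$ and $\e^4\nabla\zeta\cdot a\nabla\zeta+O(\e^8)$. After $\tau$ only the drift $b\cdot\nabla\zeta$ remains.

Expand the functions containing $a$ in the coordinates $(\zeta,s)$, use \eqref{nf}, and substitute $\zeta=\e e_tZ_t$. The drift of $Z_t$ is
\begin{equation}\label{drift}
(\mu-\gamma|Z_t|^2)Z_t+\e\,a_0e_t^{-1}+O\big(\e^2(1+|Z_t|)^5+\e^3S_t\big).
\end{equation}
Its bracket densities are bounded, and
\begin{equation}\label{bracket}
\begin{aligned}
\tfrac d{dt}\langle Z,\bar Z\rangle_t&=\Sigma^2+\e\re(a_1e_tZ_t)+O\big(\e^2(1+|Z_t|^2+S_t)\big),\\
\tfrac d{dt}\langle Z,Z\rangle_t&=e_t^{-2}\big(a_2+\e a_3e_tZ_t+\e a_4e_t^{-1}\bar Z_t\big)+O\big(\e^2(1+|Z_t|^2+S_t)\big).
\end{aligned}
\end{equation}
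Here $a_0,\dots,a_4$ are bounded constants. The jumps of $Z_t$ are $O(\e^3)$.

Since $\e|Z_t|$ and $\e^2S_t$ are bounded, It\^o's formula with a second-order Taylor remainder gives \eqref{crude}. For \eqref{fine}, expand one order further; the remainder is $O(\e^3\|g\|_{3,Z_t})$. The explicit terms of \eqref{drift} and \eqref{bracket} that do not contain $e_t$ give $\cA$. Every other explicit term carries a factor $e_t^k$ with $0<|k|\le3$.
\end{proof}

\subsubsection{Moment bounds}
\begin{lemma}\label{mom}
If $Z_0=w$, then for all integers $n\ge1$ and all $t>0$,
\[
E|Z_t|^{2n}\le C_n\big(1+\min(|w|^2,t^{-1})\big)^n .
\]
The same holds for $Z(t)$. For admissible $t$, $\|S_t\|_{L^2}\le C(1+\e^{-2}e^{-ct/\e^2})$.
\end{lemma}

\begin{proof}
By \eqref{lyap} and the bounds on brackets and jumps, the drift of $|Z_t|^{2n}$ is at most $C-c|Z_t|^{2n+2}$. By Jensen's inequality, $m(t)=E|Z_t|^{2n}$ satisfies $m'\le C-cm^{1+1/n}$. Hence $m(t)\le\max(m(0),C)$ and $m(t)\le C(1+t^{-n})$. The proof for $Z(t)$ is the same.

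In the original time scale, the drift of $|s(X_N)|^2$ is at most $-c|s|^2+C\e^4$. Together with \eqref{exit}, this gives the last bound.
\end{proof}

\subsection{Regularity of the limit semigroup}
\begin{lemma}\label{reg}
For $1\le j\le4$ and $t>0$,
\[
|\nabla^jP_tf(w)|\le Ce^{-ct}\times
\begin{cases}
(1+t^{(1-j)/2})(1+|w|)^{15},&f\in\cF_1,\\
(1+|w|)^{15},&f\in\cF_5,\\
(1+|w|)^{-3},&f\in\cF_\rad .
\end{cases}
\]
In the last two cases these derivatives are continuous up to $t=0$.
\end{lemma}

\begin{proof}
Let $f\in\cF_1$. By Lemma \ref{mom},
\begin{equation}\label{short}
|P_tf(w)-f(w)|\le E|Z(t)-w|\le C\sqrt t\,(1+|w|)^3,\qquad t\le1 .
\end{equation}
The same lemma bounds $E|Z(1/4)|$ uniformly in $w$, so $P_{1/4}f$ has bounded oscillation. The transition density is positive and continuous. Hence the laws of $Z(1/2)$ from all starting points dominate a common nonzero measure, and Doeblin's argument gives
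\begin{equation}\label{doeblin}
\osc_\CC P_tf\le Ce^{-ct},\qquad t\ge1/4 .
\end{equation}

The function $u=P_tf$ solves $\partial_tu=\cA u$. Let $Q=[t-\rho^2,t]\times B(w,\rho)$ with $\rho\le\rho_w:=\frac12(1+|w|)^{-3}$ and $\rho^2<t$. After parabolic rescaling of $Q$ to unit size, the drift and its derivatives are uniformly bounded. The local Schauder estimates \cite[Chapter IV, \S10]{LSU} give
\[
|\nabla^ju(t,w)|\le C\rho^{-j}\osc_Qu .
\]
For $t\ge1$, take $\rho=\rho_w$ and use \eqref{doeblin}. For $t\le1$, take $\rho=\sqrt t\rho_w$; by \eqref{short} the oscillation is at most $C\sqrt t(1+|w|)^3$. This proves the first case.

For $f\in\cF_5$, the Schauder estimates hold up to the initial time. They give the asserted continuity, and the bound $C\rho_w^{-j}(1+\osc u)$ on cylinders of radius $\rho_w$ truncated at time $0$. This proves the second case.

Now let $f\in\cF_\rad$, $r=|w|$ and $u_j=\partial_r^ju$. On radial functions $\cA=\frac14\Sigma^2\partial_r^2+F\partial_r$, where $F=-\re\gamma\,r^3+\re\mu\,r+\Sigma^2/(4r)$. Therefore
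\[
\partial_tu_j=\cA_ju_j+\sum_{l=2}^j\binom jlF^{(l)}u_{j+1-l},\qquad\cA_j=\tfrac14\Sigma^2\partial_r^2+F\partial_r+jF' .
\]
For $\varphi=r^{-3}-r^{-4}$ we compute
\[
\cA_j\varphi=\re\gamma\,\big[(3-3j)r^{-1}+(3j-4)r^{-2}\big]+O(r^{-3}).
\]
Let $c$ be the exponent of the second case. There are $r_0\ge2$ and $c'>0$ such that, for $r\ge r_0$ and $1\le j\le4$,
\[
\cA_j\varphi+c\varphi\le-c'r^{-2},\qquad F'\le0,\qquad\cA_jr^{16}\le0 .
\]

We show by induction on $j$ that $|u_j|\le Ce^{-ct}r^{-3}$ for $r\ge r_0$. The sum in the equation for $u_j$ is empty if $j=1$, and is $O(e^{-ct}r^{-2})$ by the induction hypothesis otherwise. So for large $M$ and every $\xi>0$, the functions
\[
Me^{-ct}\varphi+\xi r^{16}\pm u_j
\]
are supersolutions for $\partial_t-\cA_j$. They are nonnegative at $t=0$ by the definition of $\cF_\rad$. They are nonnegative at $r=r_0$ and for large $r$ by the second case. The maximum principle, followed by $\xi\downarrow0$, completes the induction. Finally, $|\nabla^ju|\le C\max_{1\le l\le j}|u_l|$ for $r\ge r_0$, and the second case covers $r\le r_0$.
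\end{proof}

\subsection{A quantitative averaging principle}
\begin{proposition}\label{aver}
Let $u$ solve $\partial_ru+\cA u=0$ on $[0,t]\times\CC$, with continuous space derivatives up to order four. Put $U_j(r)=\|u(r,\cdot)\|_{j,Z_r}$. Then
\[
|Eu(t,Z_t)-Eu(0,Z_0)|\le C\e^2\Big\{\sup_{r\le t}EU_2(r)+\int_0^tE\big[(1+|Z_r|)^5U_4(r)+S_rU_2(r)\big]dr\Big\},
\]
where $C$ does not depend on $t$.
\end{proposition}

\begin{proof}
The difference on the left equals $\int_0^tE[\cL_ru(r,\cdot)-\cA u(r,Z_r)]\,dr$. By \eqref{fine}, it suffices to bound the integrals $\int_0^te_r^k\psi_k(r)\,dr$, where $\psi_k(r)=E\,\cB_ku(r,Z_r)$. The function $\psi_k$ is absolutely continuous, and by \eqref{crude}
\[
|\psi_k'(r)|=\big|E[\cL_r\cB_ku(r,\cdot)-\cB_k\cA u(r,Z_r)]\big|\le CE\big[(1+|Z_r|)^3U_4(r)\big].
\]
Since $k\ne0$, integration by parts gives
\[
\Big|\int_0^te_r^k\psi_k(r)\,dr\Big|\le\frac{\e^2}{\omega}\Big(|\psi_k(0)|+|\psi_k(t)|+\int_0^t|\psi_k'(r)|\,dr\Big).
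\]
As $|\psi_k|\le CEU_2$, the claim follows.
\end{proof}

\subsection{Uniform error bounds}
Let $t$ be admissible. For $f\in\cF_5$, apply Proposition \ref{aver} to $u(r,\cdot)=P_{t-r}f$. Its left side is $|Ef(Z_t)-Ef(Z(t))|$. Lemma \ref{reg} gives $U_4(r)\le Ce^{-c(t-r)}(1+|Z_r|)^{15}$, and Lemma \ref{mom} gives
\[
\int_0^te^{-c(t-r)}\|S_r\|_{L^2}\,dr\le C .
\]
By the Cauchy-Schwarz inequality and the moment bounds, the expression in braces is at most $C(1+|w|)^{20}$.

For $f\in\cF_\rad$ we have instead $U_4(r)\le Ce^{-c(t-r)}(1+|Z_r|)^{-3}$. The expression in braces is then at most
\[
C+C\int_0^te^{-c(t-r)}\min(|w|^2,r^{-1})\,dr\le C\log(2+|w|).
\]

For $f\in\cF_1$, first replace $f$ by $P_{\e^2}f$. By \eqref{short}, this changes both expectations by $O(\e(1+|w|)^3)$. For $u(r,\cdot)=P_{t-r+\e^2}f$, Lemma \ref{reg} gives
\[
U_2(r)\le C\e^{-1}e^{-c(t-r)}(1+|Z_r|)^{15},\qquad U_4(r)\le Ce^{-c(t-r)}\big(1+(t-r+\e^2)^{-3/2}\big)(1+|Z_r|)^{15}.
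\]
The expression in braces is at most $C\e^{-1}(1+|w|)^{20}$. This proves (b).

For (c), Lemma \ref{mom} bounds $E|Z_{1/2}|^{20}$ uniformly over initial laws. Restart the process at time $1/2$, and use (b) and \eqref{doeblin}. Restarting rotates the frame by a fixed angle, which affects neither $\pi$ nor the distances. Under a stationary law, the distance from $Z_t$ to $\pi$ does not depend on $t$, so we may let $t\to\infty$.

\subsection{Convergence of trajectories}\label{paths}
We use the following case of \cite[Chapter 7, Theorem 4.1]{EK}.

\begin{theorem}\label{EKthm}
Consider a well-posed equation $dY=F(Y)\,dt+Q^{1/2}dB$ with $F$ continuous and $Q$ constant. Let $Y_N=Y_N(0)+V_N+M_N$, where $V_N$ is continuous and $M_N$ is a local martingale with continuous bracket and uniformly vanishing jumps. Suppose that $V_N-\int_0^\cdot F(Y_N)\,dt$ and $\langle M_N\rangle_t-Qt$ tend to $0$ in probability, uniformly on bounded time intervals up to the exit time of $Y_N$ from any ball. If $Y_N(0)\to Y(0)$ in law, then $Y_N$ converges to $Y$.
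\end{theorem}

Lemma \ref{mom} gives $\e^2\int_0^TS_r\,dr\to0$ in $L^1$, and $\int_0^te_r^{-2}dr=O(\e^2)$. So \eqref{drift} and \eqref{bracket} verify these hypotheses for $Z_N$. This proves the first assertion of (a).

For the second, let $y(w)=1/(1+|w|^2)$. By \eqref{crude}, applied to $y$ and $y^2$, the process $y(Z_t)\in[0,1]$ has bounded drift and bounded bracket density. It is therefore tight, by Aldous' criterion. Let $f$ be a polynomial in $y$, and let $t_1<t_2$. The proof of the bound on $d_\rad$ applies on $[t_1,t_2]$, conditionally on the past $\mathcal G_{t_1}$. It gives
\[
E\big|E[f(Z_{t_2})\mid\mathcal G_{t_1}]-P_{t_2-t_1}f(Z_{t_1})\big|\le C_f\,\e^2\log N .
\]
By the Feller property, $P_tf$ is a continuous function of $y\in[0,1]$. Polynomial approximation and induction on the number of times now give convergence of the finite-dimensional distributions.

\subsection{Return to the linear coordinate}
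Suppose that $X_N(0)=O(\e)$; the tight case follows by conditioning. The drift of $|s(X_N)|^2$ is at most $C\e^4$. By the maximal inequality for nonnegative supermartingales, its supremum over $[0,T/\e^2]$ is $O(\e^2)$ in probability. By (a), so is the supremum of $|\zeta(X_N)|^2$. Hence $(\zeta-z)(X_N)/\e\to0$ in probability, uniformly on this interval, and (a) holds with $z$.

Now let $d=2$, with no quadratic terms and bounded state spaces. The modification at $\tau$ is again negligible. For $x\in D$ put $w=z(x)/\e$ and $w'=\zeta(x)/\e$. Lemma \ref{chart} gives
\[
c|w|\le|w'|\le C|w|,\qquad|w-w'|\le C\e^2(1+|w|)^3 .
\]
By Lemma \ref{reg} with $j=1$, for all $t\ge0$ the difference $|P_tf(w)-P_tf(w')|$ is at most $C\e^2(1+|w|)^{18}$ if $f\in\cF_1$, and at most $C\e^2$ if $f\in\cF_\rad$. Use this for the initial point and, with $t=0$, for the current point. Together with Lemma \ref{mom}, it transfers (a), (b) and (c) from $\zeta$ to $z$. The proof of Theorem \ref{general} is complete. \qed

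\section{Proofs for the spin systems}

\subsection{Proof of Theorem \ref{main}}
The magnetization jumps by $\pm2/N$ at rate $\frac N2(1\mp m)(1\pm\tanh\lambda)$, and $X_N$ then jumps by $\pm2\beta/N$. So \eqref{semi} holds with $\delta=\beta-\beta_c$ and the drift \eqref{bCW}. The martingale is real, with bracket density $4\beta^2(1-m\tanh\lambda)/N$.

Take $z(x)=x$. Then $\Sigma=2\beta_c$, and $\Lambda(\delta)=\delta+i\sqrt{\omega^2-\delta^2}$ gives $\mu=h$. There are no quadratic terms. The cubic term is $-\frac23\beta_c(\re x)^3$, so $\gamma=\frac23\cdot\frac38\beta_c=\beta_c/4$.

At $\delta=0$ the macroscopic solutions satisfy $\frac d{dt}|x|^2=-4\beta_c\lambda(\lambda-\tanh\lambda)$. By LaSalle's principle, $\mathcal U=\CC$. The variable $q=\beta m_N-\lambda_N$ solves $\dot q=\alpha(\beta m_N-q)$. Hence the set $\{|m|\le1,\ |q|\le\beta+L\}$ is invariant, contains the initial conditions and carries every stationary law. Theorem \ref{general} therefore applies for all times, with $\zeta_N=z$. \qed

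\subsection{Proof of Theorem \ref{sharp}}
Here $\beta=\beta_c$. Since $\lambda-\tanh\lambda$ is increasing, $(x-x')\cdot(b(x)-b(x'))\le0$ for the Euclidean product of the plane. Let $x_N$ be the macroscopic solution started at $X_N(0)$. It\^o's formula gives
\begin{equation}\label{mono}
E|X_N(t)-x_N(t)|^2\le Ct/N .
\end{equation}

\emph{Proof of (a).} By \eqref{mono}, the nonlinear part of the drift is negligible at scale $N^{-1/2}$ over bounded times. The martingale central limit theorem gives, in law,
\[
\e^{-1}Z_N(\e^2t)\to2\beta\int_0^te^{-i\omega r}dB(r),\qquad\text{whereas}\qquad\e^{-1}Z(\e^2t)\to2\beta W(t).
\]
Choose $t$ with $\int_0^te^{-2i\omega r}dr\ne0$. The square of the first limit then has nonzero mean, so the two laws differ. The claim follows because $d_1$ is homogeneous and weakly lower semicontinuous.

\emph{Proof of (b).} Write $w=w_1+iw_2=|w|e^{i\theta}$. On $g\in C_c^\infty(\CC)$, the generator of $\e^{-1}X_N(t/\e^2)$ equals
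\[
\e^{-2}\omega\,\partial_\theta g+\cA'g+o(1),\qquad\cA'=2\beta^2\partial_1^2-\tfrac23\beta w_1^3\partial_1,
\]
uniformly on the state space. Stationarity and Theorem \ref{main}(c) give
\[
\e^{-2}\omega\,E\,\partial_\theta g(Z_N(0))\to-\int\cA'g\,d\pi .
\]
The density $p$ of $\pi$ is proportional to $e^{-|w|^4/(16\beta)}$, so
\[
(\cA')^*p=\beta\,\partial_1\big[(\tfrac23w_1^3-\tfrac12|w|^2w_1)p\big]\not\equiv0 .
\]
Hence the limit is nonzero for some $g$. Since $\int\partial_\theta g\,d\pi=0$, a multiple of $\partial_\theta g$ is the required test function.

\emph{Asymptotics of the macroscopic equation.} Write $x(t)=\sqrt He^{i\theta}$. We know that $H\to0$, and \eqref{bCW} gives
\[
\frac d{dt}\frac1H=\frac{4\beta}3\cos^4\theta-\frac{8\beta}{15}H\cos^6\theta+O(H^2),\qquad\dot\theta=\omega+\frac{2\beta}3H\cos^3\theta\sin\theta+O(H^2).
\]
Use $\theta$ as the variable over one turn, during which $H$ changes by $O(H^2)$. The means of $\cos^4\theta$ and $\cos^6\theta$ are $3/8$ and $5/16$, and the terms containing $\sin\theta$ have mean zero. So a turn lasts $2\pi/\omega+O(H^2)$, and it increases $1/H$ by $\frac{2\pi}\omega(\frac\beta2-\frac\beta6H)+O(H^2)$.

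Summing over turns first gives $1/H=\beta t/2+O(\log t)$. Substituting this back, we get
\begin{equation}\label{ode}
|x(t)|^{-2}=\tfrac\beta2t-\tfrac13\log t+O(1),\qquad\arg x(t)=\omega t+\vartheta(x(0))+O(1/t).
\end{equation}
These expansions are uniform for $x(0)$ in compact subsets of $\CC\setminus\{0\}$. In particular $e^{i\vartheta}$ is continuous there.

\emph{Proof of (c).} Let $T=N^{1/10}$ and $t=\e^2T$, so that $t^2=o(\e^2)$. By \eqref{mono} and \eqref{ode}, the event $|X_N(T)-x_N(T)|>\frac12|x_N(T)|$ has probability $O(T^2/N)=o(\e^2)$. Outside this event, the function $y(x/\e)=\e^2/(\e^2+|x|^2)$ has gradient $O(\e^2T^{3/2})$ on the segment joining the two points. Therefore
\[
Ey(Z_N(t))=y(x_N(T)/\e)+o(\e^2)=\tfrac\beta2t-\tfrac13\e^2\log T+O(\e^2).
\]
For the limit process, $\cA y=\beta/2+O(y)$ and $y(Z(0))=O(\e^2)$. Hence $Ey(Z(t))=\frac\beta2t+O(\e^2)$. The difference is $-\frac1{30}\e^2\log N+O(\e^2)$, and a fixed positive multiple of $y$ belongs to $\cF_\rad$.

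\emph{Proof of (d).} The drift of \eqref{SL} is now minus the gradient of a convex function. So the distance between two solutions driven by the same noise does not increase. As in \eqref{mono}, the solution $Z^R$ started at $R>0$ satisfies
\[
E\big|Z^R(t_1)-(R^{-2}+\beta t_1/2)^{-1/2}\big|^2\le Ct_1 .
\]
Since $t_1$ is arbitrarily small, $Z^R$ is Cauchy in $L^2$ as $R\to\infty$, for the uniform norm on each $[t_0,\infty)$. Its limit $Z^\infty$ solves \eqref{SL} on $(0,\infty)$, and $E|Z^\infty(t_1)-(\beta t_1/2)^{-1/2}|^2\le Ct_1$.

For $t_1<t_0$, \eqref{mono} and \eqref{ode} give
\[
\limsup_NE\big|Z_N(t_1)-e^{i\vartheta(x)}(\beta t_1/2)^{-1/2}\big|^2\le Ct_1 .
\]
Apply Theorem \ref{main}(a) from time $t_1$, using the rotation invariance of \eqref{SL}. Every subsequence of $Z_N$ then has a further subsequence converging on $[t_1,\infty)$ to a solution of \eqref{SL}. This solution can be coupled with $e^{i\vartheta(x)}Z^\infty$ so that their uniform distance is at most $C\sqrt{t_1}$ in $L^2$. Letting $t_1\downarrow0$ proves (d). \qed

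\subsection{Proof of Corollary \ref{two}}
Take $\delta_N=|I_1|/N-p_1$, so that $h=0$. At $\delta=0$ the drift of $m_k$ is
\[
2p_k\sinh R_k-2m_k\cosh R_k=2(p_kR_k-m_k)+\tfrac13p_kR_k^3-m_kR_k^2+O(|m|^5),
\]
and $a(0,0)=\mathrm{diag}(4p_1,4p_2)$. The vector $(q_1,q_2)$ is an eigenvector of the linear part with eigenvalue $2i\Omega$. Hence $R_k=\re(\rho_kz)$ with $\rho_k=(1+i\Omega)q_k/p_k$. The coefficient of $z^2\bar z$ in the drift of $m_k$ is
\[
\tfrac18\big(p_k|\rho_k|^2\rho_k-2q_k|\rho_k|^2-\bar q_k\rho_k^2\big)=-\frac{|q_k|^2q_k}{8p_k^2}\big(2+i\Omega(1-\Omega^2)\big).
\]
Since $z=-im_1/\Omega+(1+i\chi/\Omega)m_2/q_2$, the formulas for $\gamma$ and $\Sigma$ follow. \qed

\section{Proof of Theorem \ref{kur}}

The Fourier modes do not form a finite closed system. We show that the higher modes are small, construct the normal form explicitly, and apply Theorem \ref{EKthm}.

Let $\eta^{(N)}=\e^2\sum_j\eta_j$. It\^o's formula gives
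\begin{equation}\label{modes}
dA_k^\pm=\big[(\pm ik\nu-\tfrac12k^2)A_k^\pm+k(RA_{k-1}^\pm-\bar RA_{k+1}^\pm)\big]dt+dM_k^\pm,
\end{equation}
where $R=\frac12(A_1^++A_1^-)+\frac12\eta^{(N)}\e^2(A_1^+-A_1^-)$. Martingales with opposite signs are orthogonal, and
\begin{equation}\label{kbr}
d\langle M_k^\pm,\overline{M_l^\pm}\rangle=kl\,A_{k-l}^\pm\,dt/N_\pm,\qquad k,l\in\mathbb Z .
\end{equation}

For $\eta^{(N)}=0$, the linear part of the equation for $A_1=(A_1^+,A_1^-)$ is the symmetric matrix $\left(\begin{smallmatrix}i\nu&1/2\\1/2&-i\nu\end{smallmatrix}\right)$. It has eigenvectors $v_j$ with eigenvalues $i\omega_j$. So $z_j=c_j\cdot A_1$, where $c_j=v_j/(v_j\cdot v_j)$ and the product is bilinear. With $\varpi_j=\frac12+i\omega_j$, which has modulus $\nu$, we have
\begin{equation}\label{ids}
\begin{gathered}
v_j^++v_j^-=2,\qquad v_j^+-v_j^-=2i\nu/\varpi_j,\qquad v_j\cdot v_j=4i\omega_j/\varpi_j,\\
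|v_j^+|^2+|v_j^-|^2=4,\qquad v_1^\pm+v_2^\pm=2\pm i/\nu .
\end{gathered}
\end{equation}

\subsection{The higher modes}
Fix $L,T>0$. Let $\tau$ be the minimum of $T/\e^2$ and the first time at which $|z_1|+|z_2|\ge L\e$. Before $\tau$, both $A_1$ and $R$ are $O(\e)$. Put $n_k(t)=\|A_k(t)\mathbf 1_{\{t<\tau\}}\|_{L^2}$. Variation of constants in \eqref{modes} gives, for $2\le k\le4$,
\[
n_k(t)\le e^{-2t}n_k(0)+C\e\int_0^te^{-2(t-r)}\big(n_{k-1}(r)+n_{k+1}(r)\big)dr+C\e^2 .
\]
Since $|A_k^\pm|\le1$, we first get $n_k(t)\le C(e^{-2t}+\e)$. Substituting this back,
\begin{equation}\label{high}
n_k(t)\le(n_k(0)+C\e)e^{-t}+C\e^2,\qquad k=2,3 .
\end{equation}
Before $\tau$, the drift of $|A_2^\pm|^4$ is at most $-8|A_2^\pm|^4+C\e|A_2^\pm|^3+C\e^4\le C\e^4$. The supermartingale maximal inequality then gives
\begin{equation}\label{sup}
\sup_{t\le\tau}|A_2(t)|\to0\quad\text{in probability.}
\end{equation}

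\subsection{Change of variables}
Up to $O(\e^3|A_2|)$, the drift of $z_j$ is
\[
i\omega_jz_j+\tfrac12\eta^{(N)}\e^2(c_j^++c_j^-)\sum_l(v_l^+-v_l^-)z_l-\sum_{l,\pm}c_j^\pm\bar z_lA_2^\pm .
\]
To cancel the last sum, add to $z_j$ the quantity
\[
\sum_{l,\pm}k_{jl}^\pm\bar z_lA_2^\pm,\qquad k_{jl}^\pm=-\frac{c_j^\pm}{2+i(\omega_j+\omega_l\mp2\nu)} .
\]
By \eqref{modes} with $k=2$, this creates the cubic drift
\[
2\sum_{l,\pm}k_{jl}^\pm\bar z_l(z_1+z_2)(v_1^\pm z_1+v_2^\pm z_2).
\]

A monomial $\bar z_lz_mz_n$ has frequency $\omega'=\omega_m+\omega_n-\omega_l$, and $\e^2z_l$ has frequency $\omega'=\omega_l$. We cancel each such term with $\omega'\ne\omega_j$ by adding the same term divided by $i(\omega_j-\omega')$. Call the resulting variable $\zeta_j$. Before $\tau$,
\begin{equation}\label{close}
\zeta_j=z_j+O(\e|A_2|+\e^3).
\end{equation}

For $j=1$ the surviving terms are $\e^2z_1$, $|z_1|^2z_1$ and $|z_2|^2z_1$. By \eqref{ids}, their coefficients are $\nu\eta^{(N)}/(2\omega)$,
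\[
-\sum_\pm\frac{c_1^\pm v_1^\pm}{1+i(\omega\mp\nu)}=-\gamma_1\qquad\text{and}\qquad-\sum_\pm\frac{c_1^\pm(v_1^\pm+v_2^\pm)}{1\mp i\nu}=-\gamma_2 .
\]
The It\^o corrections are $O(\e^5)$ by \eqref{kbr}. Hence, before $\tau$, the drift of $\zeta_1$ is
\[
\Big(i\omega+\e^2\frac{\nu\eta^{(N)}}{2\omega}-\gamma_1|\zeta_1|^2-\gamma_2|\zeta_2|^2\Big)\zeta_1+\mathcal E,\qquad|\mathcal E|\le C\big(\e^2|A_3|+\e|A_2|^2+\e^3|A_2|+\e^5\big).
\]
For $\zeta_2$, exchange the indices and replace $\omega$ by $-\omega$, which conjugates $\gamma_1$ and $\gamma_2$. By \eqref{high} and $n_2(0)\to0$,
\begin{equation}\label{err}
\e^{-1}E\int_0^\tau|\mathcal E|\,dt\to0 .
\end{equation}

\subsection{Identification of the limit}
Put $Y_j(t)=\e^{-1}e^{-i\omega_jt/\e^2}\zeta_j(t/\e^2)$. By \eqref{err}, its drift is that of Theorem \ref{kur}, up to an error whose integral until time $\e^2\tau$ tends to $0$.

The martingale part of $\zeta_j$ is $c_j\cdot M_1$, plus stochastic integrals against $M_{\pm1}$ and $M_2$ whose integrands are $O(|A_2|+\e)$. By \eqref{kbr} and \eqref{sup}, uniformly in probability for $t\le\e^2\tau$,
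\[
\langle Y_j,Y_l\rangle_t=o(1),\qquad\langle Y_j,\bar Y_l\rangle_t=2\,c_j\cdot\bar c_l\int_0^te^{i(\omega_l-\omega_j)r/\e^2}dr+o(1)=\delta_{jl}\frac{\nu^2t}{2\omega^2}+o(1).
\]

By \eqref{sup} and \eqref{close}, $Y_j-Z_{N,j}\to0$ in probability, uniformly up to time $\e^2\tau$. Given a ball, we can therefore choose $L$ so that, with probability tending to one, these estimates hold until time $T$ or until $Y$ leaves the ball. Finally,
\[
\re\gamma_1=\frac{28+64\omega^2}{25+64\omega^2}>0,\qquad\re\gamma_2=\frac1{2(1+\nu^2)}>0,
\]
so the limit system does not explode and is well posed. Theorem \ref{EKthm} gives the convergence of $(Y_1,Y_2)$. Letting $L\to\infty$ gives that of $(Z_{N,1},Z_{N,2})$. \qed

\begin{thebibliography}{99}
\bibitem{AD} M.~Aleandri and P.~Dai Pra. Long time fluctuations at critical parameter of Hopf's bifurcation. arXiv:2409.01270, 2024.
\bibitem{BG} P.~H. Baxendale and P.~E. Greenwood. Sustained oscillations for density dependent Markov processes. \emph{J. Math. Biol.}, 63:433--457, 2011.
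\bibitem{BPS} L.~L. Bonilla, C.~J. P\'erez Vicente and R.~Spigler. Time-periodic phases in populations of nonlinearly coupled oscillators with bimodal frequency distributions. \emph{Physica D}, 113:79--97, 1998.
\bibitem{CD} F.~Collet and P.~Dai Pra. The role of disorder in the dynamics of critical fluctuations of mean field models. \emph{Electron. J. Probab.}, 17(26):1--40, 2012.
\bibitem{CK} F.~Collet and R.~C. Kraaij. Path-space moderate deviations for a class of Curie-Weiss models with dissipation. arXiv:1810.10888, 2018.
\bibitem{CE} F.~Comets and T.~Eisele. Asymptotic dynamics, noncritical and critical fluctuations for a geometric long-range interacting model. \emph{Comm. Math. Phys.}, 118:531--567, 1988.
\bibitem{Cr} J.~D. Crawford. Amplitude expansions for instabilities in populations of globally-coupled oscillators. \emph{J. Stat. Phys.}, 74:1047--1084, 1994.
\bibitem{DFR} P.~Dai Pra, M.~Fischer and D.~Regoli. A Curie-Weiss model with dissipation. \emph{J. Stat. Phys.}, 152:37--53, 2013.
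\bibitem{DT} P.~Dai Pra and D.~Tovazzi. The dynamics of critical fluctuations in asymmetric Curie-Weiss models. \emph{Stochastic Process. Appl.}, 129:1060--1095, 2019. arXiv:1703.07572.
\bibitem{D} D.~A. Dawson. Critical dynamics and fluctuations for a mean-field model of cooperative behavior. \emph{J. Stat. Phys.}, 31:29--85, 1983.
\bibitem{EK} S.~N. Ethier and T.~G. Kurtz. \emph{Markov Processes: Characterization and Convergence}. Wiley, 1986.
\bibitem{F} E.~Foxall. Limit processes and bifurcation theory of quasi-diffusive perturbations. arXiv:2101.08777, 2021.
\bibitem{HK} G.~Huang and S.~Kuksin. Averaging and mixing for stochastic perturbations of linear conservative systems. arXiv:2206.00605, 2022.
\bibitem{LSU} O.~A. Ladyzhenskaya, V.~A. Solonnikov and N.~N. Ural'tseva. \emph{Linear and Quasi-linear Equations of Parabolic Type}. Amer. Math. Soc., 1968.
\bibitem{MBG} R.~Majumder, J.~Barr\'e and S.~Gupta. Finite-size fluctuations for stochastic coupled oscillators: a general theory. arXiv:2510.02448, 2025.
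\bibitem{SSTC} L.~P. Shilnikov, A.~L. Shilnikov, D.~V. Turaev and L.~O. Chua. \emph{Methods of Qualitative Theory in Nonlinear Dynamics, Part I}. World Scientific, 1998.
\bibitem{TT} D.~Talay and L.~Tubaro. Expansion of the global error for numerical schemes solving stochastic differential equations. \emph{Stochastic Anal. Appl.}, 8:483--509, 1990.
\end{thebibliography}

\end{document}
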